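\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The parabolic Harnack inequality without ellipticity]{A characterization of the parabolic Harnack inequality without ellipticity and applications to the dynamic random conductance model}
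\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the heat equation on $\Z^d$ with time-dependent conductances that are only assumed to be nonnegative and locally integrable in time. We prove that the parabolic Harnack inequality holds on all large scales if and only if a space-time Poincar\'e inequality and a capacity bound do. There is no time-independent reference operator, and the open bonds may be disconnected at every instant. It follows that the Harnack inequality is stable under bounded perturbations of the conductances and under time reversal. For space-time ergodic conductances with finite mean, we show that the Harnack inequality, in both time directions, is equivalent to the quenched local limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Bella and Sch\"affner \cite{BS} proved an oscillation decay for the lattice version of
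\[
\partial_tu-\nabla\cdot\omega\nabla u=0
\]
with time-independent coefficients. They assume control of $\omega$ in $L^p$ and of $\omega^{-1}$ in $L^q$, where $p>1$, $q>\frac d2$ and $\frac1p+\frac1q<\frac2{d-1}$, and they deduce a local limit theorem for the random conductance model. They also ask how far their approach extends to time-dependent conductances.

Their exponents are essentially sharp. Integrability, however, measures the size of the conductances and ignores their arrangement, so it can only give sufficient conditions. In the time-dependent case it is far from necessary, since every bond may be closed most of the time. The aim of this paper is to find the exact condition. There are two results.
\begin{enumerate}[(A)]
\item (deterministic part) For arbitrary time-dependent conductances, the large-scale parabolic Harnack inequality is equivalent to a Poincar\'e inequality for solutions of the continuity equation together with a capacity bound. If the averages of $\omega$ are bounded, it is equivalent to the Poincar\'e inequality alone.
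\item (random part) For space-time ergodic conductances with finite mean, the Harnack inequality is equivalent to the quenched local limit theorem. Neither a negative moment nor an invariance principle is assumed.
\end{enumerate}

\subsection{Setting and main deterministic results}

Let $d\ge1$ and let $\mathbb B^d$ be the set of nearest-neighbor bonds of $\Z^d$. By \emph{conductances} we mean a measurable function $\omega:\R\times\mathbb B^d\to[0,\infty)$ that is locally integrable in time. We set
\[
\cL u(t,x):=\sum_{y\sim x}\omega_t(x,y)\big(u(t,y)-u(t,x)\big)=-\nabla^*(\omega\nabla u)(t,x);
\]
see Section~\ref{sec:notation} for the notation. For $z=(t,x)\in\R\times\Z^d$ and $r\ge1$, the \emph{cylinder} of radius $r$ and its earlier companion are
\[
Q=Q(z,r):=[t-r^2,t+r^2]\times B(x,r),\qquad Q^-:=[t-3r^2,t-2r^2]\times B(x,r).
\]
We write $\lambda Q:=Q(z,\lambda r)$ and $Q(r):=Q(0,r)$. For $F:\R\times\mathbb B^d\to\R$ let
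\[
\Gamma(F)(t,x):=\frac12\sum_{e\ni x}\omega_t(e)F(t,e)^2 .
\]
A \emph{pair} $(u,F)$ consists of a locally bounded measurable function $u$ on sites and a measurable function $F$ on bonds, with $\Gamma(F)$ locally integrable. It is a \emph{flow} in $I\times B$ if $u(\cdot,x)$ is absolutely continuous on $I$ for each $x\in B$ and
\begin{equation}\label{eq:flow}
\partial_tu+\nabla^*(\omega F)=0\qquad\text{a.e.\ in }I\times B .
\end{equation}
It is a flow in a general set $U$ if it is a flow in every product of a compact interval and a finite set contained in $U$. Its energy is
\[
\cE_U(u,F):=\int_U\Gamma(\nabla u)+\Gamma(F).
\]
We call $u$ \emph{caloric} if $(u,\nabla u)$ is a flow, that is $\partial_tu=\cL u$, and \emph{cocaloric} if $(u,-\nabla u)$ is a flow.

If $(\eta,G)$ is a pair with $\eta$ absolutely continuous in time at every site, its \emph{source} and its \emph{cost} are
\[
\sigma:=\partial_t\eta+\nabla^*(\omega G),\qquad \mu:=\Gamma(\nabla\eta)+\Gamma(G)+|\sigma| .
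\]
A \emph{cutoff} for $Q=I\times B(x,r)$ is such a pair, defined for $t\in I$, with $1_{B(x,r)}\le\eta\le1_{B(x,2r)}$.

We compare three properties of a cylinder $Q=I\times B(x,r)$, with constants $H,A\ge1$.
\begin{enumerate}
\item[(H)] \emph{Harnack inequality.} Every $u\ge0$ that is caloric in $2Q$ satisfies $\max_{Q^-}u\le H\min_Qu$.
\item[(P)] \emph{Space-time Poincar\'e inequality.} For every flow $(u,F)$ in $2Q$ there is $c\in\R$ with
\[
\sup_{t\in I}\sum_{y\in B(x,r)}(u(t,y)-c)^2\le A\,\cE_{2Q}(u,F).
\]
\item[(C)] \emph{Capacity bound.} There is a cutoff for $Q$ with $\int_{I\times\Z^d}\mu\le Ar^d$.
\end{enumerate}
Applying (H) to $u-\inf_{3Q}u$ and to $\sup_{3Q}u-u$ gives the oscillation decay
\begin{equation}\label{eq:osc}
\osc_Qu\le(1-H^{-1})\osc_{3Q}u .
\end{equation}

\begin{theorem}[Characterization of the Harnack inequality]\label{T:main}
Let $\omega$ be arbitrary conductances.
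\begin{enumerate}[(i)]
\item If {\rm(H)} holds on a cylinder $Q$, then {\rm(P)} and {\rm(C)} hold on $Q$ with $A=C(d)H^2$.
\item For every $A$ there are $H=H(d,A)$ and $R_0=R_0(d,A)$ with the following property. Let $R\ge R_0$, and suppose that {\rm(P)} and {\rm(C)} hold with constant $A$ on every cylinder of radius at least $R^{1/(8d)}$ contained in $Q(z,3R)$. Then {\rm(H)} holds on $Q(z,R)$.
\end{enumerate}
\end{theorem}

We say that a property holds \emph{on large scales} if it holds, with one constant, on all cylinders whose radius exceeds some threshold.

\begin{corollary}[Equivalence and stability]\label{C:stable}
Property {\rm(H)} holds on large scales if and only if {\rm(P)} and {\rm(C)} do. In this case {\rm(H)} also holds on large scales for the time reversal $(\omega_{-t})_{t\in\R}$, and for all conductances $\tilde\omega$ with $\Lambda^{-1}\omega\le\tilde\omega\le\Lambda\omega$ for some $\Lambda<\infty$.
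\end{corollary}

\begin{proof}
The equivalence follows from Theorem~\ref{T:main}. The substitution $\tilde\omega\tilde F=\omega F$ preserves flows and sources, and changes energies by a factor of at most $\Lambda$. Time reversal is handled by $(u,F)(t)\mapsto(u,-F)(-t)$.
\end{proof}

\begin{remark}\label{R:example}
If $\int_{3Q}\sum_{e\ni y}\omega_t(e)\le Ar^{d+2}$, then a time-independent Lipschitz cutoff with $G=0$ gives (C). So when the averages of $\omega$ over large cylinders are bounded, (H) is equivalent to the single quadratic inequality (P).

In Appendix~\ref{sec:example} we check (P) under the condition
\begin{equation}\label{eq:example}
\Lambda^{-1}\le\int_t^{t+1}\omega_s(e)\,ds\le\Lambda\qquad\text{for all $t$ and $e$}.
\end{equation}
This allows unbounded conductances whose open bonds form a matching at every instant. For these, no Poincar\'e or Sobolev inequality holds at any fixed time.
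\end{remark}

\begin{remark}
For time-independent operators, the parabolic Harnack inequality was characterized by Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC}, and on graphs by Delmotte \cite{De}. Where Lipschitz cutoffs are not available, Barlow and Bass \cite{BB} added a cutoff Sobolev inequality. Eriksson-Bique \cite{EB} recently showed that a capacity bound can replace it.

Time-dependent operators are treated in \cite{St,DD,Li}, where they are assumed to be comparable to one fixed operator. We know of no earlier characterization or stability theorem without that assumption. It matters that the speed measure is fixed: Huang and Kumagai \cite{HK} showed that Gaussian estimates are unstable when it varies in time.
\end{remark}

\begin{remark}
Theorem~\ref{T:main}(ii) uses a range of scales, and we have not optimized the exponent $\frac1{8d}$. The theorem therefore does not contain the single-scale estimates under $L^p$ conditions in \cite{ADS,BS,ACS}, or the elliptic estimates under coarse ellipticity in \cite{AAKT}. Of these works only \cite{ACS} allows time dependence. It proves oscillation decay and a weak Harnack inequality for positive conductances.
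\end{remark}

Nonlinear functions of a flow need not be flows, so (P) cannot be inserted directly into the iterations of De Giorgi or Moser. We proceed differently. An induction on scales turns (P) and (C) into a space-time cutoff Sobolev inequality. Local boundedness then follows by duality. Finally, we spread positivity by following the set that the heat has reached.

Several ingredients have predecessors. Choosing the cutoff according to the solution is the main device of \cite{BS}, and the use of many thin layers to improve a cutoff inequality appears in \cite{AB}. Equilibrium potentials serve as cutoffs in \cite{EB}, where the cutoff Sobolev inequality is proved by a Whitney extension. Pairs satisfying \eqref{eq:flow} underlie the variational approach to parabolic homogenization \cite{ABM,Lau}. Space-time Poincar\'e inequalities are familiar in kinetic theory \cite{AAMN,GI}; see \cite{DH} for a related argument based on a smooth comparison problem. Condition (C) is a variant of parabolic capacity \cite{Pi}. The proof of part (i) adapts an argument of Kusuoka and Stroock \cite{KS}, and the route to (H) through heat kernel lower bounds goes back to \cite{FS}.

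\subsection{Local limit theorem}

Let $p(s,x;t,y)$ be the transition function of the minimal variable speed random walk with jump rates $\omega_t$, extended by zero for $s>t$.

\begin{assumption}\label{ass}
The group $\R\times\Z^d$ acts on $(\Omega,\mathcal F,\mathbb P)$ by a jointly measurable, measure preserving and ergodic family $(\tau_z)$. The conductances are stationary, that is $\omega_t(e+x)=\omega_0(e)\circ\tau_{(t,x)}$, and $\E[\omega_0(e)]<\infty$ for every bond $e$.
\end{assumption}

For a positive definite matrix $\Sigma^2$, let $k_t$ be the centered Gaussian density with covariance $t\Sigma^2$ if $t>0$, and let $k_t=0$ if $t\le0$.

\begin{theorem}[Quenched local limit theorem]\label{T:llt}
Under Assumption~\ref{ass} the following are equivalent.
\begin{enumerate}[(a)]
\item There are a constant $H$ and a finite random variable $\mathcal R$ such that, almost surely, $\omega$ and its time reversal satisfy {\rm(H)} on $Q(r)$ for all $r\ge\mathcal R$.
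\item There is a deterministic positive definite matrix $\Sigma^2$ such that, almost surely,
\[
n^dp\big(n^2s,\lfloor nx\rfloor;n^2t,\lfloor ny\rfloor\big)\longrightarrow k_{t-s}(y-x)\qquad(n\to\infty)
\]
locally uniformly on $\{(s,x)\ne(t,y)\}\subset\R^{1+d}\times\R^{1+d}$.
\end{enumerate}
\end{theorem}

The hypothesis of Theorem~\ref{T:main}(ii) survives time reversal and bounded perturbations. The two theorems therefore combine as follows.

\begin{corollary}\label{C:llt}
Let Assumption~\ref{ass} hold. Suppose that, for some constant $A$, the hypothesis of Theorem~\ref{T:main}(ii) holds almost surely at $z=0$ for all $R$ beyond a finite random variable. Then {\rm(b)} holds for $\omega$, and for all stationary conductances $\tilde\omega$ on $\Omega$ with $\Lambda^{-1}\omega\le\tilde\omega\le\Lambda\omega$. This applies in particular under \eqref{eq:example}.
\end{corollary}

The usual route to a local limit theorem, due to Barlow and Hambly \cite{BH}, combines regularity with a central limit theorem that is proved separately. It is followed in \cite{ADS,BS} for static conductances. It is also followed by Andres, Chiarini and Slowik \cite{ACS} for dynamic ones, under the moment condition $\frac1{p-1}+\frac1{(p-1)q}+\frac1q<\frac2d$. For bounded dynamic conductances that may vanish, Mourrat and Otto \cite{MO} proved heat kernel upper bounds and Biskup and Rodriguez \cite{BR} proved an invariance principle, in both cases under conditions on how long bonds stay closed. In Theorem~\ref{T:llt}, homogenization and the nondegeneracy of $\Sigma^2$ are consequences of the Harnack inequality.

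\subsection{Notation}\label{sec:notation}

\begin{itemize}
\item (Sets and norms) We use $|x|=\max_i|x_i|$, $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$ and $B(r)=B(0,r)$. Distances in $\R\times\Z^d$ refer to $\|(t,x)\|=\max\{|t|^{1/2},|x|\}$, whose closed balls are the cylinders. Integrals over subsets of $\R\times\Z^d$ are taken with respect to Lebesgue times counting measure. We write $u_t=u(t,\cdot)$, use $\langle\cdot,\cdot\rangle$ for the product of $\ell^2(\Z^d)$, and set
\[
\|u\|_{q;U}:=\sup_t\|(u1_U)_t\|_{\ell^q},\qquad \cN_U(u,F):=\cE_U(u,F)+\|u\|_{2;U}^2 .
\]
We omit $F$ when it is clear from the context.

\item (Discrete calculus) A bond $e$ has endpoints $e^\pm$ with $e^+-e^-\in\{e_1,\dots,e_d\}$. Put $\nabla f(e)=f(e^+)-f(e^-)$ and $\bar f(e)=\frac12(f(e^+)+f(e^-))$, and let $\nabla^*$ be the adjoint of $\nabla$. Then $\bar f^{\,2}\le\overline{f^2}$ and
\begin{equation}\label{eq:product}
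\nabla(fg)=\bar f\nabla g+\bar g\nabla f,\qquad \nabla^*(\bar fF)(x)=f(x)\nabla^*F(x)-\frac12\sum_{e\ni x}F\nabla f .
\end{equation}
Moreover $\sum_e\omega\bar fF^2=\sum_xf\,\Gamma(F)$ and $\cL(u^2)=2u\cL u+2\Gamma(\nabla u)$.

\item (Heat kernels) For finite $D\subset\Z^d$, the equation $\partial_tu=\cL u$ in $D$ with given exterior values is a linear system of ordinary differential equations, and it obeys the maximum principle. Let $p^D(s,x;t,y)$ be its fundamental solution with zero exterior values, extended by zero for $s>t$, and put
\[
P^D_{s,t}f(y)=\sum_xf(x)p^D(s,x;t,y).
\]
The kernel is nonnegative, its sum over either spatial variable is at most one, and it increases to $p$ as $D\uparrow\Z^d$. In $(\R\times D)\setminus\{z\}$, the function $p^D(z;\cdot)$ is caloric and $p^D(\cdot;z)$ is cocaloric. The same holds for $p$ with $D=\Z^d$.
\end{itemize}

\section{Parabolic regularity}

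\subsection{Auxiliary results}

In this subsection $\lesssim$ means $\le$ up to a constant depending only on $d$.

\begin{lemma}\label{L:calc}
Let $(\eta,G)$ have source $\sigma$ and cost $\mu$.
\begin{enumerate}[(i)]
\item Let $\phi'$ be bounded and Lipschitz on an interval containing the values of $\eta$. Then the pair $(\phi(\eta),\overline{\phi'(\eta)}\,G)$ has source
\begin{equation}\label{eq:chain}
\phi'(\eta)\sigma-\frac12\sum_{e\ni x}\omega G\,\nabla\phi'(\eta),
\end{equation}
and its cost is at most $C(\phi)\mu$.
\item Let $\eta$ vanish outside a finite set $B$, let $G$ have finite support, and let $(u,F)$ be a flow in $I\times B$. Then on $I$
\begin{equation}\label{eq:ibp}
\frac d{dt}\sum_xu^2\eta=\sum_xu^2\sigma-2\sum_e\omega\big(\bar\eta F\nabla u+\bar uF\nabla\eta+\bar uG\nabla u\big).
\end{equation}
\item If in addition $0\le\eta\le1$ and $u$ is caloric, then
\begin{equation}\label{eq:cacc}
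\frac d{dt}\sum_xu^2\eta^2+\sum_x\eta^2\Gamma(\nabla u)\le10\sum_xu^2\mu .
\end{equation}
For cocaloric $u$ the same holds with $-\frac d{dt}$ in place of $\frac d{dt}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:product} and summation by parts. For (iii), apply \eqref{eq:ibp} to the pair $(\eta^2,2\bar\eta G)$, whose source is bounded by $2\mu$ in absolute value, and use
\[
4|\bar u|\,\bar\eta\,|\nabla u|\,(|\nabla\eta|+|G|)\le\overline{\eta^2}\,|\nabla u|^2+8\,\overline{u^2}\,(|\nabla\eta|^2+G^2).\qedhere
\]
\end{proof}

Whenever we compose a pair with a function $\phi$, we mean the pair in Lemma~\ref{L:calc}(i). For truncations we use
\[
\phi_0(s):=1-(1-s)_+^2,\qquad s\ge0 .
\]

For $Q=I\times B(x,r)$ put $\mathcal A=B(x,2r)\setminus B(x,r)$. The \emph{equilibrium potential} $h_Q$ is the function that is caloric in $I\times\mathcal A$ and equals $1_{B(x,r)}$ both outside $\mathcal A$ and at the initial time of $I$. The pair $(h_Q,\nabla h_Q)$ is a cutoff for $Q$. We denote its cost, extended by zero for $t\notin I$, by $\mu_Q$. It is supported in $3Q$. The next lemma shows that this one cutoff is almost optimal for all weights $u^2$ at once.

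\begin{lemma}\label{L:equi}
Let $(\eta,G)$ be a cutoff for $Q$ with cost $\mu$, and let $(u,F)$ be a flow in $3Q$. Then
\[
\int u^2\mu_Q\lesssim Y:=\int_{I\times B(x,3r)}u^2\mu+\cN_{3Q}(u).
\]
In particular, {\rm(C)} implies $\int\mu_Q\lesssim Ar^d$.
\end{lemma}

\begin{proof}
All integrals in this proof are over $I\times B(x,3r)$. Write $h=h_Q$, let $\sigma_h$ and $\sigma$ be the sources of the two cutoffs, and put $X=\int u^2\Gamma(\nabla h)<\infty$.

We use the two pairs $\kappa=(h-\eta)^2$ and $\kappa=h^2-h$. In both cases $|\kappa|\le1_{B(x,2r)}$. The second component $K$ is supported on bonds touching $B(x,2r)$, and $\Gamma(\nabla\kappa)+\Gamma(K)\lesssim\Gamma(\nabla h)+\mu$. Integrating \eqref{eq:ibp} over $I$ and using the Cauchy--Schwarz inequality, we find that the source $\sigma_\kappa$ satisfies
\begin{equation}\label{eq:source}
\Big|\int u^2\sigma_\kappa\Big|\lesssim Y+\sqrt{XY}.
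\end{equation}

Take first $\kappa=(h-\eta)^2$. We have $(h-\eta)\sigma_h=0$, because $\sigma_h=0$ in $\mathcal A$ and $h=\eta$ elsewhere. Hence \eqref{eq:chain} gives
\[
\sigma_\kappa=-2(h-\eta)\sigma-\sum_{e\ni y}\omega(\nabla h-G)(\nabla h-\nabla\eta)\le-\Gamma(\nabla h)+C\mu .
\]
By \eqref{eq:source}, $X\lesssim Y+\sqrt{XY}$, and so $X\lesssim Y$.

Now take $\kappa=h^2-h$. Since $0\le h\le1$, we have $\sigma_h\ge0$ in $B(x,r)$ and $\sigma_h\le0$ outside $B(x,2r)$. Thus
\[
\sigma_\kappa=(2h-1)\sigma_h-2\Gamma(\nabla h)=|\sigma_h|-2\Gamma(\nabla h),
\]
and \eqref{eq:source} yields $\int u^2|\sigma_h|\lesssim Y$. The last assertion of the lemma is the case $(u,F)=(1,0)$.
\end{proof}

\subsection{A space-time cutoff Sobolev inequality}

From here to the end of the proof of Theorem~\ref{T:main}(ii) we assume its hypothesis with $z=0$, and set
\[
\cG:=Q(3R),\qquad r_0:=R^{1/(8d)} .
\]
Constants, including those implicit in $\lesssim$ and $\gtrsim$, depend only on $d$ and $A$. We increase $R_0$ finitely many times without comment. The hypothesis is invariant under time reversal, so every statement about caloric functions has a cocaloric counterpart.

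For $r\ge r_0$, let $T(r)$ be the least $T\ge1$ such that
\[
\int u^2\mu_Q\le T\,\cN_{3Q}(u)
\]
for all cylinders $Q$ of radius $r$ with $3Q\subset\cG$ and all flows in $3Q$. Since $u^2\le\cN_{3Q}(u)$ pointwise in $3Q$, Lemma~\ref{L:equi} gives the crude bound
\begin{equation}\label{eq:crudeT}
T(r)\lesssim r^d .
\end{equation}
To improve it, we assemble cutoffs for large sets from equilibrium potentials at a smaller scale.

\begin{lemma}\label{L:thin}
Let $W=J\times B(x,a)$, where $J$ is a compact interval and $a\ge1$, and let $\rho\ge r_0$. Define the \emph{collar} $U$ as the set of points within distance $10\rho$ of both $W$ and its complement, and assume $U\subset\cG$. Then there is a compactly supported pair $(\eta,G)$, with cost $\mu$, such that:
\begin{enumerate}[(i)]
\item $0\le\eta\le1$, $\eta=1$ on $W$, and $\eta=0$ at distance more than $3\rho$ from $W$;
\item $\mu$ vanishes a.e.\ outside $U$ and on $J\times B(x,a-1)$, and $\int_{Q'}\mu\lesssim\rho^d$ for every cylinder $Q'$ of radius $\rho$;
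\item every flow in $U$ satisfies
\begin{equation}\label{eq:thin}
\int u^2\mu\lesssim T(\rho)\,\cE_U(u)+\rho^{-2}\int_\R\min\big\{\|(u1_U)_t\|_{\ell^2}^2,\ \rho^{-d}\|(u1_U)_t\|_{\ell^1}^2\big\}\,dt .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the cylinders $Q_i=Q((t_i,x_i),\rho)$ with $(t_i,x_i)\in\rho^2\Z\times\lfloor\rho\rfloor\Z^d$ that meet $W$. The sets $6Q_i$ have bounded overlap. With $\theta_i(t)=(1-|t-t_i|/\rho^2)_+$ define
\[
(g,G_g):=\sum_i\theta_i\,(h_{Q_i},\nabla h_{Q_i}),\qquad \eta:=\phi_0(g).
\]
Then $g\ge1$ on $W$, and (i) follows. Since $\phi_0'(g)=0$ on $W$, the cost $\mu$ vanishes on $J\times B(x,a-1)$. That set contains $3Q_i$ whenever $4Q_i\subset W$. Hence, by Lemma~\ref{L:calc}(i),
\[
\mu\lesssim\sum_{i:\,4Q_i\not\subset W}\big(\mu_{Q_i}+\rho^{-2}1_{2Q_i}\big).
\]
Every index in this sum satisfies $6Q_i\subset U$. Together with Lemma~\ref{L:equi}, this proves (ii).

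For such an index, (P) on $3Q_i$ provides $c_i$ with $\cN_{3Q_i}(u-c_i)\lesssim\cE_{6Q_i}(u)$. Therefore
\[
\int u^2\big(\mu_{Q_i}+\rho^{-2}1_{2Q_i}\big)\lesssim T(\rho)\,\cE_{6Q_i}(u)+\rho^dc_i^2 .
\]
Moreover, for $|t-t_i|\le\rho^2$,
\[
\rho^dc_i^2\lesssim\cE_{6Q_i}(u)+\rho^{-d}\|u_t\|^2_{\ell^1(B(x_i,\rho))} .
\]
Average over these $t$ and sum over $i$. This gives (iii), where the $\ell^2$ bound comes from the Cauchy--Schwarz inequality in each $B(x_i,\rho)$.
\end{proof}

We will use the following observation twice. For $M\ge42$, the cylinders
\begin{equation}\label{eq:layers}
W_l=Q(z,a+21l\rho),\qquad l=0,1,\dots,\lfloor M/42\rfloor,
\end{equation}
have pairwise disjoint collars, all contained in $Q(z,a+M\rho)$.

\begin{proposition}[Cutoff Sobolev inequality]\label{P:cs}
$T(r)\lesssim1$ for all $r\ge R^{1/2}$.
\end{proposition}

\begin{proof}
Let $Q=Q(z,r)$ with $3Q\subset\cG$ and $r=M\rho$, where $\rho\ge r_0$ and $M\ge42$. Apply Lemma~\ref{L:thin} to the cylinders \eqref{eq:layers} with $a=r$. Each of the resulting pairs restricts to a cutoff for $Q$. For a flow in $3Q$, their costs $\mu_l$ satisfy
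\[
\sum_l\int u^2\mu_l\lesssim\big(T(\rho)+M^2\big)\,\cN_{3Q}(u).
\]
Insert into Lemma~\ref{L:equi} the cutoff with the smallest term in this sum. We obtain
\[
T(M\rho)\le C_1M^{-1}T(\rho)+C_1M,
\]
with $C_1$ independent of $M$. Fix $M=\max\{42,C_1^2\}$, so that $C_1/M\le M^{-1/2}$. Iterating from a radius in $[r_0,Mr_0)$ and using \eqref{eq:crudeT} there gives
\[
T(r)\lesssim(r_0/r)^{1/2}r_0^d+1 .
\]
Finally, $r_0^{d+1/2}\le R^{1/4}\le r^{1/2}$.
\end{proof}

\subsection{Local boundedness}

\begin{proposition}[Local boundedness]\label{P:bound}
Let $r\ge R^{4/5}$ and $Q(z,r)\subset\cG$. If $u$ is caloric or cocaloric in $Q(z,r)$, then
\[
|u(z)|\lesssim r^{-d}\|u\|_{1;Q(z,r)} .
\]
\end{proposition}

\begin{proof}
\step1 Let $Q=Q(z,r)$ be any cylinder with $r\ge R^{3/4}$ and $4Q\subset\cG$. Let $u$ be caloric or cocaloric in $4Q$, and put $m=\|u\|_{1;4Q}$. We claim that
\begin{equation}\label{eq:energyL1}
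\cE_Q(u)\lesssim r^{-d}m^2 .
\end{equation}

If the function $\eta$ of Lemma~\ref{L:thin} is supported in $4Q$, then \eqref{eq:cacc} gives
\begin{equation}\label{eq:caccW}
\cE_W(u)\lesssim\int u^2\mu .
\end{equation}
Take first $W=2Q$ and $\rho=r/10$. Since $|u|\le m$ in $4Q$, Lemma~\ref{L:thin}(ii) yields the crude bound $\cE_{2Q}(u)\lesssim r^dm^2$.

Next let $M\ge42$ and set
\[
a_j=(2-2^{-j})r,\qquad \rho_j=(a_{j+1}-a_j)/M,\qquad E_j=\cE_{Q(z,a_j)}(u).
\]
Suppose that $\rho_j\ge R^{1/2}$. Average \eqref{eq:caccW} over the cylinders \eqref{eq:layers} with $a=a_j$ and $\rho=\rho_j$. By \eqref{eq:thin} and Proposition~\ref{P:cs},
\[
E_j\le C_2M^{-1}E_{j+1}+C_2\rho_j^{-d-2}r^2m^2,
\]
with $C_2$ independent of $M$. Fix $M$ with $C_2/M\le2^{-8d}$. Then
\[
E_j\le2^{-8d}E_{j+1}+C2^{j(d+2)}r^{-d}m^2 .
\]
The first index $j_*$ with $\rho_{j_*}<R^{1/2}$ satisfies $2^{j_*}\gtrsim R^{1/4}$. Iterate up to $j_*$ and use the crude bound there. Since $8d>d+2$, this gives $E_0\lesssim R^{-2d}r^dm^2+r^{-d}m^2$. As $r\le R$, \eqref{eq:energyL1} follows.

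\step2 Conclusion. Let $z=(t,x)$ and $r$ be as in the proposition. We may assume that $u$ is caloric. Put $m=\|u\|_{1;Q(z,r)}$ and $v=p^{B(x,r)}(\cdot;z)$. Then $\|v_s\|_{\ell^1}\le1$ for all $s$, and $v$ is cocaloric in $Q(z,r)\setminus\{z\}$.

Apply Lemma~\ref{L:thin} with $W=Q(z,r/2)$ and $\rho=r/100$. The collar $U$ is covered by a bounded number of cylinders $Q'$ of radius $\rho$ with $4Q'\subset Q(z,r)\setminus\{z\}$. By Step~1, \eqref{eq:thin} and Proposition~\ref{P:cs},
\begin{equation}\label{eq:uv}
\cE_U(u)+\int u^2\mu\lesssim r^{-d}m^2,\qquad \cE_U(v)+\int v^2\mu\lesssim r^{-d}.
\end{equation}
For times in $(t-r^2,t)$, summation by parts gives
\[
\frac d{ds}\sum_yuv\eta=\sum_yuv\sigma-\sum_e\omega\Big[(\bar v\nabla u-\bar u\nabla v)\nabla\eta+(\bar v\nabla u+\bar u\nabla v)G\Big].
\]
The sum $\sum_yuv\eta$ vanishes at time $t-r^2$ and equals $u(z)$ at time $t$. Only sites in $U$, and bonds with both endpoints in $U$, contribute to the right-hand side. By the Cauchy--Schwarz inequality and \eqref{eq:uv}, its time integral is at most $Cr^{-d}m$ in absolute value.
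\end{proof}

As a first consequence, the walk does not leave a large ball quickly, wherever it starts.

\begin{lemma}\label{L:survive}
Put $r=R/8$. There is $\delta=\delta(d,A)\in(0,\frac13]$ such that, for $y\in B(2R)$ and $-4R^2\le s\le t\le4R^2$ with $t-s\le\delta R^2$,
\[
\sum_xp^{B(y,r)}(s,x;t,y)\ge\frac12\qquad\text{and}\qquad\sum_xp^{B(y,r)}(s,y;t,x)\ge\frac12 .
\]
\end{lemma}

\begin{proof}
By time reversal it suffices to prove the first inequality. Let $D=B(y,r)$ and $\rho=\sqrt\delta R$, with $\delta$ small. Define
\[
w_{t'}=\begin{cases}0,&t'\le s,\\ 1-P^D_{s,t'}1_D,&s<t'\le t,\\ P^D_{t,t'}w_t,&t'>t.\end{cases}
\]
Then $0\le w\le1$, and $w$ is caloric in $\R\times D$.

Apply Lemma~\ref{L:thin} with $W=[s,t]\times B(y,r-3\rho)$. During $[s,t]$ the cost is supported within distance $10\rho$ of the boundary of $D$. This region is covered by $C(r/\rho)^{d-1}$ cylinders of radius $\rho$, so $\int_{[s,t]\times\Z^d}\mu\lesssim\rho r^{d-1}$. Also $|D\setminus B(y,r-3\rho)|\lesssim\rho r^{d-1}$. Hence \eqref{eq:cacc} gives
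\[
\|w_{t'}\|_{\ell^2(D)}^2\lesssim\rho r^{d-1}\qquad\text{for }t'\in[s,t].
\]
It follows that $\|w_{t'}\|_{\ell^1(D)}\lesssim(\rho/r)^{1/2}r^d$ for these $t'$, and then for all $t'$, because $P^D$ contracts $\ell^1$. Proposition~\ref{P:bound} on $Q((t,y),r)$ yields $w(t,y)\le C\delta^{1/4}$, with $C$ independent of $\delta$. We choose $\delta$ so that this is at most $\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Fix $\delta$ and $r=R/8$ as in Lemma~\ref{L:survive}, and put
\[
D:=B(2R),\qquad B_j:=B(\tfrac32R+jr),\quad j=0,1,2,3 .
\]
The next lemma takes the place of the usual logarithmic estimate. We divide time into $N$ steps and follow the set reached by the heat. Its weighted volume is essentially increasing, so in some step it grows by only $O(R^d/N)$. By (P) and isoperimetry, the set must then be almost empty or almost full.

\begin{lemma}[Spreading of positivity]\label{L:spread}
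Let $\alpha>0$, and let $S,E\subset B_1$ satisfy $|S|,|E|\ge\alpha R^d$. Let $s,t\in[-4R^2,4R^2]$ with $\frac12\delta R^2\le t-s\le\delta R^2$. If $R\ge R_0(d,A,\alpha)$, then
\[
\langle1_E,P^D_{s,t}1_S\rangle\ge c(d,A,\alpha)R^d .
\]
\end{lemma}

\begin{proof}
Let $N$ be a large integer, to be fixed in Step~3; implicit constants do not depend on it. Put $\e=N^{-2}$ and $t_i=s+i(t-s)/N$. Starting from $S_0=S$, define
\[
f^i_{t'}:=P^D_{t_i,t'}1_{S_i}\quad(t_i\le t'\le t_{i+1}),\qquad S_{i+1}:=\{f^i_{t_{i+1}}>\e\}.
\]
Then $0\le f^i\le1$ and $\e1_{S_{i+1}}\le f^i_{t_{i+1}}\le1_{S_{i+1}}+\e$. By induction,
\begin{equation}\label{eq:sandwich}
\e^if^i_{t'}\le P^D_{s,t'}1_S\le f^i_{t'}+i\e\qquad(t_i\le t'\le t_{i+1}).
\end{equation}

\step1 We claim that there is $i<N$ such that $f=f^i$ satisfies
\begin{equation}\label{eq:goodstep}
\cE_{[t_i,t_{i+1}]\times B_3}(f)+\sup_{t'\in[t_i,t_{i+1}]}\sum_{B_3}f_{t'}(1-f_{t'})\lesssim R^d/N .
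\end{equation}

Let $\psi(t',x)=\sum_yp^D(t',x;t,y)$. This function is cocaloric in $[s,t]\times D$, vanishes outside $D$, and takes values in $[0,1]$. By Lemma~\ref{L:survive}, $\psi\ge\frac12$ on $B_3$.

The function $\kappa^i=f^i(1-f^i)$ vanishes at time $t_i$ and outside $D$, and $(\partial_t-\cL)\kappa^i=2\Gamma(\nabla f^i)$ in $D$. Hence $\langle\psi,f^i\rangle$ is constant in time, and
\begin{equation}\label{eq:kappa}
\langle\psi_{t'},\kappa^i_{t'}\rangle=2\int_{t_i}^{t'}\langle\psi,\Gamma(\nabla f^i)\rangle .
\end{equation}
At time $t_{i+1}$ we have $\kappa^i\le1_{S_{i+1}}-f^i+2\e$. Therefore
\[
\langle\psi_{t_{i+1}},\kappa^i_{t_{i+1}}\rangle\le\langle\psi_{t_{i+1}},1_{S_{i+1}}\rangle-\langle\psi_{t_i},1_{S_i}\rangle+2\e|D| .
\]
The right-hand sides sum to at most $3|D|$, so one of the left-hand sides is at most $3|D|/N$. With \eqref{eq:kappa} this proves \eqref{eq:goodstep}.

\step2 Let $t_*$ be the midpoint of $[t_i,t_{i+1}]$, and let $\chi$ be the indicator function of $\{f_{t_*}>\frac12\}$. We claim that
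\begin{equation}\label{eq:dichotomy}
\min\Big\{\sum_{B_2}\chi,\ \sum_{B_2}(1-\chi)\Big\}\lesssim N^{-1/2}R^d .
\end{equation}

Since $|\chi-f_{t_*}|=\min\{f_{t_*},1-f_{t_*}\}$, \eqref{eq:goodstep} gives
\begin{equation}\label{eq:chi}
\sum_{B_3}|\chi-f_{t_*}|^2\le\sum_{B_3}|\chi-f_{t_*}|\lesssim R^d/N .
\end{equation}
Define $\rho$ by $32\rho^2=(t-s)/N$. Then $R/\rho\lesssim N^{1/2}$. We have $4\rho\le r$ if $N$ is large, and $\rho\ge r_0$ if $R$ is large in terms of $N$.

Let $\{x_j\}$ be a maximal $\rho$-separated subset of $B_2$. The cylinders $Q((t_*,x_j),4\rho)$ lie in $[t_i,t_{i+1}]\times B_3$ and have bounded overlap. Apply (P) to $f$ on each $Q((t_*,x_j),2\rho)$. By \eqref{eq:goodstep} and \eqref{eq:chi},
\[
\sum_j\min_c\|\chi-c\|^2_{\ell^2(B(x_j,2\rho))}\lesssim R^d/N .
\]
Because $\chi$ takes only the values $0$ and $1$, this implies
\[
V:=\rho^{-d}\sum_{x,y\in B_2,\ |x-y|\le\rho}|\chi(x)-\chi(y)|\lesssim R^d/N .
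\]
Cut $B_2$ into a grid of boxes with side lengths between $\rho/8$ and $\rho/2$, and apply the $\ell^1$-Poincar\'e inequality of this grid to the box averages of $\chi$. We obtain $\min_c\|\chi-c\|_{\ell^1(B_2)}\lesssim(R/\rho)V$, which is \eqref{eq:dichotomy}.

\step3 Conclusion. Lemma~\ref{L:survive} gives $\sum_{B_2}P^D_{s,t_*}1_S\ge\frac12|S|$. By \eqref{eq:sandwich} and \eqref{eq:chi},
\[
\sum_{B_2}\chi\ge\tfrac12|S|-CR^d/N .
\]
We can thus fix $N=N(d,A,\alpha)$ so large that \eqref{eq:dichotomy} forces $\sum_{B_2}(1-\chi)\le\frac14|E|$.

Let $g(x)=\sum_{y\in E}p^D(t_*,x;t,y)$. Then $g\le1$, and $\sum_{B_2}g\ge\frac12|E|$ by Lemma~\ref{L:survive}. Hence $\langle g,f_{t_*}\rangle\ge\frac12\langle g,\chi\rangle\ge\frac18|E|$. By \eqref{eq:sandwich},
\[
\langle1_E,P^D_{s,t}1_S\rangle=\langle g,P^D_{s,t_*}1_S\rangle\ge\tfrac18\e^N|E| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
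\step1 We claim that
\begin{equation}\label{eq:lower}
p^D(s,x;t,y)\gtrsim R^{-d}\qquad\text{for }x,y\in B_0,\quad s,t\in[-4R^2,4R^2],\quad t-s\ge\tfrac32\delta R^2 .
\end{equation}

Suppose first that $t-s=3\tau$ with $\frac12\delta R^2\le\tau\le\delta R^2$. The function $p^{B(x,r)}(s,x;s+\tau,\cdot)$ is supported in $B_1$, and its mass is at least $\frac12$ by Lemma~\ref{L:survive}. It is bounded by $CR^{-d}$, by Proposition~\ref{P:bound} applied to $p(s,x;\cdot)$ on cylinders of radius $\sqrt\tau/2$. Hence it is $\gtrsim R^{-d}$ on a set $S\subset B_1$ with $|S|\gtrsim R^d$.

In the same way, $p^{B(y,r)}(t-\tau,\cdot;t,y)\gtrsim R^{-d}$ on a set $E\subset B_1$ with $|E|\gtrsim R^d$. By Lemma~\ref{L:spread},
\[
p^D(s,x;t,y)\gtrsim R^{-2d}\langle1_E,P^D_{s+\tau,t-\tau}1_S\rangle\gtrsim R^{-d}.
\]
In general, split $[s,t]$ into a bounded number of intervals of this kind, and sum the Chapman--Kolmogorov equation over intermediate points in $B_0$.

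\step2 Let $u\ge0$ be caloric in $Q(2R)$. By the maximum principle, $u_t\ge P^D_{s,t}u_s$. So \eqref{eq:lower} gives
\[
\|u_s\|_{\ell^1(B_0)}\lesssim R^d\min_{Q(R)}u\qquad\text{for }-4R^2\le s\le-\tfrac32R^2 .
\]
If $z\in Q(R)^-$, then $Q(z,R/2)\subset[-4R^2,-\frac32R^2]\times B_0$. Proposition~\ref{P:bound} now yields $u(z)\lesssim\min_{Q(R)}u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
We may assume $Q=Q(r)$. Put $D=B(2r)$. In this proof, constants depend only on $d$.

\step1 Proof of (P). Let $(u,F)$ be a flow in $2Q$. Let $h$ be caloric in $2Q$ and equal to $u$ at time $-4r^2$ and outside $2Q$. The difference $v=u-h$ satisfies
\[
\frac12\frac d{dt}\sum_xv^2+\sum_e\omega|\nabla v|^2=\sum_e\omega(\nabla u-F)\nabla v .
\]
Only bonds touching $D$ contribute. Therefore
\begin{equation}\label{eq:replace}
\|u-h\|_{2;2Q}^2+\int_{2Q}\Gamma(\nabla h)\lesssim\cE_{2Q}(u,F).
\end{equation}

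Let $w$ solve $(\partial_t-\cL)w=2\Gamma(\nabla h)$ in $2Q$, with zero initial and exterior values. Then $w\ge0$ and $\sum_yw(t,y)\le2\int_{2Q}\Gamma(\nabla h)$ for all $t$. For each $a\in\R$, the function $(h-a)^2+w$ is nonnegative and caloric in $2Q$.

Fix $z_-\in Q^-$. For $z\in Q$, apply (H) to this function with $a=h(z)$. We get
\[
(h(z)-h(z_-))^2\le Hw(z).
\]
Summing over $B(r)$ at a fixed time and using \eqref{eq:replace} proves (P) with $c=h(z_-)$.

\step2 Proof of (C). Let $g_t=1$ for $t\le-2r^2$, and $g_t=P^D_{-2r^2,t}1_D$ afterwards. This function is caloric in $2Q$ and equals one on $Q^-$. So $g\ge H^{-1}$ on $Q$.

Consider the pair $(g,\nabla g)$ for $t\in[-r^2,r^2]$. The energy identity gives $2\int\Gamma(\nabla g)\le|D|$. The source vanishes in $D$ and is nonpositive outside $D$. Thus $\int|\sigma|$ equals the decrease of $\sum_xg$, which is at most $|D|$. By Lemma~\ref{L:calc}(i), $\phi_0(Hg)$ is a cutoff for $Q$ with total cost $\lesssim H^2r^d$.
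\end{proof}

\section{Local limit theorem}

Throughout this section Assumption~\ref{ass} holds. We use the ergodic theorem and the maximal inequality for increasing families of boxes \cite[Chapter~6]{Kr} in the following form. Let $g$ be an integrable stationary field. Then, almost surely,
\begin{equation}\label{eq:ergodic}
n^{-d-2}\int g(t,x)\,\zeta(t/n^2,x/n)\longrightarrow\E[g]\int_{\R^{1+d}}\zeta\qquad\text{for all }\zeta\in C_c(\R^{1+d}).
\end{equation}
Moreover, $g^*:=\sup_{r\ge1}r^{-d-2}\int_{Q(r)}|g|$ satisfies $\mathbb P[g^*>a]\le C\E|g|/a$ for $a>0$.

\subsection{Cocaloric coordinates}

In this subsection we assume statement (a) of Theorem~\ref{T:llt}, and we set $\mathcal R=\infty$ on the exceptional null set. Constants may depend on $d$, $H$ and the means of the conductances. The field
\[
\ell(z):=1+\essinf_{z'\in\R\times\Z^d}\big(\mathcal R\circ\tau_{z'}+\|z-z'\|\big)
\]
is stationary and $1$-Lipschitz. Apply \eqref{eq:ergodic} to the indicator function of an event $\{\mathcal R\le K\}$ of positive probability. This shows that, almost surely,
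\begin{equation}\label{eq:ell}
\max_{Q(n)}\ell=o(n).
\end{equation}

Let $r\ge\ell(z)$. Then there is $z'$ with $\|z-z'\|\le r$ such that (H) holds, in both time directions, on all cylinders with center $z'$ and radius at least $r$. By \eqref{eq:osc} on $Q(z',2r)$, every $u$ that is caloric or cocaloric in $Q(z,7r)$ satisfies
\begin{equation}\label{eq:osc2}
\osc_{Q(z,r)}u\le(1-H^{-1})\osc_{Q(z,7r)}u .
\end{equation}
Furthermore, if $\partial_tu+\cL u=f$ in $Q(z,7r)$, then
\begin{equation}\label{eq:poinc2}
\min_c\|u-c\|^2_{2;Q(z,r)}\lesssim\int_{Q(z,7r)}\Gamma(\nabla u)+r^2f^2 .
\end{equation}
To see this, let $w$ solve the same equation in $Q(z',4r)$ with zero terminal and exterior values. The energy identity bounds $\|w\|^2_{2;Q(z',4r)}+\int_{Q(z',4r)}\Gamma(\nabla w)$ by $Cr^2\int_{Q(z',4r)}f^2$. Now apply (P), which holds on $Q(z',2r)$ by Theorem~\ref{T:main}(i), to the cocaloric function $u-w$.

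\begin{proposition}\label{P:coord}
There is a random field $\Phi:\R\times\Z^d\to\R^d$ with cocaloric components such that $\Phi(0)=0$, $\nabla\Phi$ is stationary, $\E[\Gamma(\nabla\Phi)]<\infty$, and almost surely
\begin{equation}\label{eq:sublinear}
\max_{(t,x)\in Q(n)}|\Phi(t,x)-x|=o(n).
\end{equation}
The matrix $\Sigma^2:=\E\sum_{y\sim0}\omega_0(0,y)\,\Phi(0,y)\otimes\Phi(0,y)$ is positive definite.
\end{proposition}

Here $\Gamma$ is summed over components. Without a negative moment of $\omega$, the field $\nabla\Phi$ is not known to be integrable. We therefore identify the slope of $\Phi$ after smoothing it at the random scale $\ell$.

\begin{proof}
\step1 Construction. We use the regularization of \cite{PV}. For $\lambda\in(0,1]$ there is a stationary field $\chi_\lambda$ such that $\Phi_\lambda(t,x)=x+\chi_\lambda(t,x)$ satisfies
\begin{equation}\label{eq:approx}
\partial_t\Phi_\lambda+\cL\Phi_\lambda=\lambda\chi_\lambda,\qquad\E[g_\lambda]\lesssim1,\qquad\text{where }g_\lambda:=\Gamma(\nabla\Phi_\lambda)+\lambda|\chi_\lambda|^2 .
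\end{equation}
Indeed, for bounded conductances take
\[
\chi_\lambda(s,x)=\int_s^\infty e^{-\lambda(t-s)}\sum_yp(s,x;t,y)\,(\cL\,{\rm id})(t,y)\,dt .
\]
Multiplying the equation by $\chi_\lambda$ and using stationarity bounds $\E[g_\lambda]$ by $C\sum_{e\ni0}\E[\omega_0(e)]$. In general, apply this to $\omega\wedge k$ and pass to a weak limit of $\chi_\lambda$ in $L^2(\mathbb P)$ as $k\to\infty$. The fields $\sqrt{\omega\wedge k}\,\nabla\Phi_\lambda$ then converge weakly in $L^2$, and the fluxes $(\omega\wedge k)\nabla\Phi_\lambda$ converge weakly in $L^1$. So the bound and the time-integrated equation persist. We take the version of $\chi_\lambda$ that is continuous in time.

Choose $\lambda_j\downarrow0$ along which $\sqrt\omega\,\nabla\Phi_{\lambda_j}$ converges weakly in $L^2(\mathbb P)$. By Mazur's lemma there are finite convex combinations $\Psi_j$ of $\{\Phi_{\lambda_i}\}_{i\ge j}$ for which $\sqrt\omega\,\nabla\Psi_j$ converges strongly. By \eqref{eq:approx}, $(\partial_t+\cL)\Psi_j\to0$ in $L^2(\mathbb P)$. Applying \eqref{eq:poinc2} to differences shows that $\Psi_j-\Psi_j(0)$ is Cauchy in probability for locally uniform convergence. Along a subsequence it converges almost surely. The limit $\Phi$ is cocaloric, $\Phi(0)=0$, $\nabla\Phi$ is stationary, and $\E[\Gamma(\nabla\Phi)]<\infty$.

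\step2 The mean slope. For $a\ge1$ let $\varphi_a$ be the probability density on $\Z^d$ proportional to $(1-|y|/a)_+$. For $L\in[1,\infty]$ define
\[
\cS_Lu(t,x):=\sum_y\varphi_{\ell(t,x)\wedge L}(y-x)\,u(t,y),\qquad D^i_Lu:=\cS_Lu(0,e_i)-\cS_Lu(0,0).
\]
We claim that $D^i_\infty\Phi$ is integrable and that
\begin{equation}\label{eq:slope}
\E[D^i_\infty\Phi]=e_i .
\end{equation}

Put $a=\ell(0)\wedge L$. Since $\ell$ is $1$-Lipschitz,
\begin{equation}\label{eq:smooth}
|D^i_Lu|\lesssim a^{-d-1}\min_c\sum_{B(3a)}|u_0-c| .
\end{equation}
Take $L=\lambda^{-1/2}$. The operator $\cS_L$ fixes the function $x$, and $\cS_L\chi_\lambda$ is stationary and integrable. Hence $\E[D^i_L\Phi_\lambda]=e_i$.

On the event $\{\ell(0)\le L\}$ we have $a^2\lambda\le1$, so \eqref{eq:smooth} and \eqref{eq:poinc2} give $|D^i_L\Phi_\lambda|^2\lesssim g_\lambda^*$. On the complementary event,
\[
|D^i_L\Phi_\lambda|\lesssim1+L^{-d-1}\sum_{y\in B(3L)}|\chi_\lambda(0,y)|,
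\]
and the right-hand side is bounded in $L^2(\mathbb P)$ by \eqref{eq:approx}. By the maximal inequality, the variables $D^i_L\Phi_\lambda$ are therefore bounded in $L^{3/2}(\mathbb P)$, uniformly in $\lambda$.

Form convex combinations of these variables with the coefficients used for $\Psi_j$. Almost surely they equal $D^i_\infty\Psi_j$ for large $j$, and so they converge to $D^i_\infty\Phi$. Uniform integrability gives \eqref{eq:slope}.

\step3 Proof of \eqref{eq:sublinear}. By \eqref{eq:poinc2} and \eqref{eq:ergodic}, for large $n$ there is $c_n$ with
\[
\|\Phi-c_n\|^2_{2;Q(2n)}\lesssim n^{d+2}.
\]
In particular, $\osc_{Q(n)}\Phi\lesssim n^{1+d/2}$. Fix a small $\e>0$. For large $n$ and $z\in Q(n)$, \eqref{eq:ell} and an iteration of \eqref{eq:osc2} give
\[
|\Phi(z)-c_n|\le\osc_{Q(z,\e n)}\Phi+C\e^{-d/2}n\le C\e^\gamma\osc_{Q(2n)}\Phi+C\e^{-d/2}n,
\]
where $\gamma=\gamma(H)>0$. For a suitable $\e$ we obtain $\osc_{Q(n)}\Phi\le2^{-d-2}\osc_{Q(2n)}\Phi+Cn$ for all large $n$. Iterating over the radii $2^kn$ and using the polynomial bound above shows that $\osc_{Q(n)}\Phi\lesssim n$.

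By \eqref{eq:ell} and \eqref{eq:osc2}, the functions $n^{-1}\Phi(n^2t,\lfloor nx\rfloor)$ are thus locally bounded and asymptotically equicontinuous. Let $\Phi_\infty$ be a locally uniform limit along a subsequence. By \eqref{eq:ell}, the rescalings of $\cS_\infty\Phi$ have the same limit. Summation by parts, \eqref{eq:ergodic} and \eqref{eq:slope} give $\partial_i\Phi_\infty=e_i$. Since $\partial_t\Phi=\nabla^*(\omega\nabla\Phi)$ and the field $\omega\nabla\Phi$ is stationary and integrable, \eqref{eq:ergodic} also gives $\partial_t\Phi_\infty=0$. Finally $\Phi_\infty(0)=0$. Hence $\Phi_\infty(t,x)=x$, which proves \eqref{eq:sublinear}.

If $\xi\cdot\Sigma^2\xi=2\E[\Gamma(\nabla(\xi\cdot\Phi))]$ vanishes, then $\xi\cdot\Phi$ is constant by \eqref{eq:poinc2}. By \eqref{eq:sublinear} this forces $\xi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:llt}}

\begin{proof}[Proof that (a) implies (b)]
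We fix a realization for which the almost sure statements above hold.

\step1 Compactness. Fix $K$ and $\e>0$. Let $z_1,z_2\in Q(Kn)$ with $\|z_1-z_2\|\ge\e n$, and put $r=\e n/10$. By \eqref{eq:ell}, for large $n$ there is a point $z'$ within distance $o(n)$ of $z_2+(\frac52r^2,0)$ such that (H) holds on $Q(z',r)$. Then $z_2\in Q(z',r)^-$ and $z_1\notin Q(z',2r)$. Since $p(z_1;\cdot)$ has mass at most one at each time,
\[
p(z_1;z_2)\le H\min_{Q(z',r)}p(z_1;\cdot)\lesssim r^{-d}.
\]
So the rescaled kernels in (b) are locally bounded off the diagonal. By \eqref{eq:osc2}, applied in each variable, they are asymptotically equicontinuous there. It suffices to identify a locally uniform subsequential limit $p_\infty$. Fix $(s,x)\in\R^{1+d}$ and set
\[
u_n=p(n^2s,\lfloor nx\rfloor;\cdot),\qquad u_\infty=p_\infty(s,x;\cdot).
\]

\step2 The limit equation. For $\zeta\in C_c^\infty(\R^{1+d}\setminus\{(s,x)\})$ let $\psi_n(t,y)=\zeta(t/n^2,\Phi(t,y)/n)$. By \eqref{eq:sublinear}, the support of $\psi_n$ lies within distance $o(n)$ of the rescaled support of $\zeta$. Hence $\int u_n(\partial_t+\cL)\psi_n=0$ for large $n$.

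Near this support $|\nabla\Phi|=o(n)$. Since $\Phi$ is cocaloric, Taylor's formula gives
\[
n^2(\partial_t+\cL)\psi_n(t,y)=\partial_t\zeta+\frac12\sum_{y'\sim y}\omega_t(y,y')\,D^2\zeta:\big(\Phi(t,y')-\Phi(t,y)\big)^{\otimes2}+o(1)\,\Gamma(\nabla\Phi),
\]
where the derivatives of $\zeta$ are evaluated at $(t/n^2,\Phi(t,y)/n)$. By \eqref{eq:ergodic}, \eqref{eq:sublinear} and the uniform convergence of $n^du_n$,
\[
\int u_\infty\big(\partial_t\zeta+\tfrac12\Sigma^2:D^2\zeta\big)=0 .
\]

\step3 The initial condition. We have $u_\infty\ge0$ and $\int u_\infty(t,y)\,dy\le1$, and $u_\infty=0$ for $t\le s$ by continuity. Fix $t>s$ and $\e>0$, and let $D=B(\lfloor nx\rfloor,\e n)$. Define $w(z)=\sum_yp^D(z;n^2t,y)$ up to time $n^2t$, and $w=1$ afterwards. This function is cocaloric in $\R\times D$ and takes values in $[0,1]$. By \eqref{eq:osc2}, for large $n$,
\[
w(n^2s,\lfloor nx\rfloor)\ge1-C\big(\sqrt{t-s}/\e\big)^\gamma .
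\]
Since $p\ge p^D$, it follows that $u_\infty(t,y)\,dy$ converges weakly to $\delta_x$ as $t\downarrow s$. By uniqueness for the heat equation in $L^\infty_tL^1_y$, we conclude that $u_\infty(t,y)=k_{t-s}(y-x)$.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Statement (b) is invariant under time reversal, so it suffices to treat $\omega$. Constants now depend only on $d$ and $\Sigma$. Let $n$ be large, and put $D=B(2n)$ and $B_0=B(\frac32n)$. All times below lie in $[-4n^2,4n^2]$.

For $x,y\in B_0$, the maximum principle bounds $(p-p^D)(s,x;t,y)$ by the supremum of $p(s,x;\cdot)$ over the exterior neighbors of $D$ during $[s,t]$. Hence, for a small fixed $\e$, (b) gives $p^D(s,x;t,y)\gtrsim n^{-d}$ when $|x-y|\le\e n$ and $\e^2n^2\le t-s\le2\e^2n^2$. Chaining inside $B_0$ yields
\begin{equation}\label{eq:lower2}
p^D(s,x;t,y)\gtrsim n^{-d}\qquad\text{for }x,y\in B_0,\quad t-s\ge n^2 .
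\end{equation}

We finish by balayage, as in \cite{BH}. Let $u\ge0$ be caloric in $Q(2n)$. Let $\hat u$ equal $u$ on $B_0$, vanish outside $D$, and be caloric in $D\setminus B_0$ with zero initial values there. Then $0\le\hat u\le u$. So in $D$ the function $(\partial_t-\cL)\hat u$ is nonnegative, and it is supported on the inner boundary of $B_0$. By Duhamel's formula, on $B_0$,
\[
u=\int p^D(z;\cdot)\,\nu(dz),
\]
where $\nu\ge0$ is carried by the bottom and the lateral boundary of $[-4n^2,4n^2]\times B_0$.

These poles $z$ are at distance at least $n/3$ from $Q(n)^-$. Poles later than $-2n^2$ contribute nothing on $Q(n)^-$. For the others, (b) and \eqref{eq:lower2} give
\[
\max_{Q(n)^-}p^D(z;\cdot)\lesssim n^{-d}\lesssim\min_{Q(n)}p^D(z;\cdot).
\]
Integrating against $\nu$ proves (H) on $Q(n)$.
\end{proof}

\appendix

\section{Checking the criterion in an example}\label{sec:example}

Assume \eqref{eq:example}. Then (C) holds by Remark~\ref{R:example}. We prove (P) on $Q=Q(r)$ for $r\ge4$, with constants depending only on $d$ and $\Lambda$.

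Let $(u,F)$ be a flow in $2Q$, with energy $\cE=\cE_{2Q}(u,F)$. Cover $[-r^2,r^2]$ by consecutive unit intervals $J\subset[-4r^2,4r^2]$. For sites $x$ and bonds $e$ in $B(2r)$,
\[
\Big(\osc_Ju(\cdot,x)\Big)^2\lesssim\cE_{J\times\{x\}}(u,F),\qquad \sup_J|\nabla u(\cdot,e)|^2\lesssim\cE_{J\times\{e^-,e^+\}}(u,F).
\]
The first estimate follows from \eqref{eq:flow}, the Cauchy--Schwarz inequality and the upper bound in \eqref{eq:example}. The second follows from the first and both bounds in \eqref{eq:example}.

Choose $\zeta$ with $1_{B(r)}\le\zeta\le1_{B(3r/2)}$ and $|\nabla\zeta|\le2/r$, and let $c(t)$ be the mean of $u_t$ with weight $\zeta$. By \eqref{eq:flow},
\[
|c'(t)|\lesssim r^{-d-1}\sum_{e\subset B(2r)}\omega|F| ,
\]
so $|c(t)-c(0)|^2\lesssim r^{-d}\cE$. Put $v=u-c(0)$. The unweighted Poincar\'e inequality on $B(2r)$ and the estimates above give
\[
\sum_J\sum_{x\in B(2r)}\sup_Jv(\cdot,x)^2\lesssim r^2\cE .
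\]
Hence $\sum_xv^2\zeta\lesssim\cE$ at some time in $[-r^2,r^2]$. Apply \eqref{eq:ibp} to $v$ and the pair $(\zeta,0)$. By the last display and \eqref{eq:example}, the total variation of $\sum_xv^2\zeta$ over $[-r^2,r^2]$ is $\lesssim\cE$. This proves (P).

\end{document}
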